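\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\hs}[1]{\left|#1\right|_{\mathrm{HS}}}
\newcommand{\op}[1]{\left|#1\right|_{\mathrm{op}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
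\renewcommand{\P}{\mathrm{P}}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[Lipschitz transportation with the optimal exponent]{Lipschitz transportation on manifolds with the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\mu$ be the weight measure of a complete Riemannian manifold satisfying $\mathrm{CD}(\rho_1,\infty)$ with $\rho_1>0$, and let $\nu$ be a $K$-log-Lipschitz perturbation of $\mu$. If $\Gamma_3\geq\rho_2\Gamma_2$ for some real $\rho_2$, we show that Kim and Milman's map from $\mu$ to $\nu$ is bi-Lipschitz, with a dimension-free Lipschitz constant at most $\exp(K^2/(2\rho_1)+O(\log^2K))$ as $K\to\infty$. The known bound was doubly exponential in $K^2$ and required $\rho_2>0$. The coefficient $1/(2\rho_1)$ is optimal among all transport maps. The same estimate holds under the curvature assumptions of Fathi, Mikulincer and Shenfeld, which confirms their prediction that the double exponential can be removed. We also find the exact constant in Gaussian space, and we show that under $\mathrm{CD}(\rho_1,\infty)$ alone there may be no Lipschitz transport map.
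\end{abstract}

\section{Introduction}

A Lipschitz change of variables carries functional inequalities from one measure to another. For instance, the standard Gaussian measure $\gamma_d$ on $\R^d$ satisfies the log-Sobolev inequality, and if $\nu$ is the image of $\gamma_d$ by a $C$-Lipschitz map $T$, then for each smooth and compactly supported $h$,
\begin{equation}\label{eqtransfer}
\Ent_\nu(h^2)=\Ent_{\gamma_d}\big((h\circ T)^2\big)\leq2\int\abs{\nabla(h\circ T)}^2d\gamma_d\leq2C^2\int\abs{\nabla h}^2d\nu.
\end{equation}
Isoperimetric inequalities and eigenvalue bounds are carried along as well, with a loss that depends only on $C$. It therefore matters how small $C$ can be.

The first dimension-free result of this kind is Caffarelli's contraction theorem \cite{Caf} for uniformly log-concave targets. Kim and Milman \cite{KM}, building on \cite{OV}, obtained contractions from the heat flow instead of optimal transport. Their \emph{diffusion transport map}, studied further in \cite{MS, Nee}, also makes sense on manifolds. We consider it between a probability measure $d\mu=e^{-W}d\mathrm{Vol}$ satisfying $\mathrm{CD}(\rho_1,\infty)$, with $\rho_1>0$, and a perturbation $d\nu=e^{-V}d\mu$, where $V$ is $K$-Lipschitz.

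This problem was studied by Fathi, Mikulincer and Shenfeld \cite{FMS}. For $\rho_1=1$ they obtained constants of the form $\exp(c(K+K^2))$ on $\R^d$, when $\nabla^3W$ is bounded, and on round spheres. They also gave an example, due to Neeman, in which no map does better than $e^{K^2/2}$. For the Gaussian source, Brigati and Pedrotti \cite{BP} reached $\exp(K^2/2+2K)$. Conforti and Eichinger \cite{CE} relaxed the assumptions on $W$ in $\R^d$, at the price of a doubly exponential constant. Recently Gw\'o\'zd\'z \cite{Gw} treated the Brenier map on $\R^d$, with the constant $\exp(4K^2+\log K+O(1))$ in the Gaussian case.

On general manifolds we know of two dimension-free results, and both are doubly exponential. The first is \cite[Theorem 5]{FMS}, which rests on the Hessian estimates of Cheng, Thalmaier and Wang \cite{CTW}. It assumes bounds on the Riemann tensor and on a derivative of the Bakry-\'Emery tensor, and gives a constant $\exp(e^{cK^2})$ for large $K$. Its authors state their belief that the double exponential is unnecessary. The second is due to L\'opez-Rivera \cite{LR}, who assumes instead that $\Gamma_3\geq\rho_2\Gamma_2$ with $\rho_2>0$ and obtains the constant
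\begin{equation}\label{eqold}
\exp\left(\sqrt{\frac{2\pi}{\rho_2}}\,K\,e^{\frac{K^2}{2\rho_1}}\right).
\end{equation}

We replace both bounds by a single exponential with the optimal leading term, and we allow $\rho_2$ to have any sign. The following statement is contained in Theorem \ref{thmmain}.

\begin{thm*}
Let $(M,g)$ be a complete and connected Riemannian manifold, let $d\mu=e^{-W}d\mathrm{Vol}$ be a probability measure with $W$ smooth, and let $\L=\Delta-\nabla W\cdot\nabla$. Suppose that for some $\rho_1>0$ and $\rho_2\in\R$, and every $f\in\C^\infty_{\mathrm c}(M)$,
\begin{enumerate}[(i)]
\item $\Gamma_2(f)\geq\rho_1\Gamma(f)$; and
\item $\Gamma_3(f)\geq\rho_2\Gamma_2(f)$.
\end{enumerate}
Let $V$ be $K$-Lipschitz and such that $d\nu=e^{-V}d\mu$ is a probability measure. Set $\Omega=\rho_1+\max(-\rho_2,0)$ and $\ell=\arsinh\big(K/(2\sqrt\Omega)\big)$. Then the diffusion transport map $T$ is a bi-Lipschitz homeomorphism with $T_\#\mu=\nu$ and
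$$\Lip(T)\leq\exp\left(\frac{K^2}{2\rho_1}+\frac{\Omega}{\rho_1}\big(10\ell+3\ell^2\big)\right)\leq\exp\left(\frac{K^2}{2\rho_1}+\frac{7K\sqrt\Omega}{\rho_1}\right).$$
\end{thm*}

Theorem \ref{thmmain} gives the same conclusion, with another value of $\Omega$, when (ii) is replaced by the curvature assumptions of \cite{CTW, FMS}. Two further results show how far it can be improved. In Gaussian space the best constant is exactly $2\Phi(K)e^{K^2/2}$, where $\Phi$ is the normal distribution function (Proposition \ref{propgauss}). Thus the term $K^2/(2\rho_1)$ cannot be lowered. Moreover, if (ii) is simply dropped, there may be no Lipschitz transport map at all, even on the real line (Proposition \ref{propcounter}).

The double exponential in \eqref{eqold} comes from a reverse H\"older inequality applied over the whole time interval $[0,t]$. We work on a short time window ending at $t$, using the fact that the semigroup preserves log-Lipschitz functions. The optimal coefficient comes from two more ingredients. The first is a chain rule for $\Gamma_3$. It shows that $\Gamma_3\geq0$, together with (i), makes $\Gamma_2(u)/u$ a subsolution of the heat equation for every positive solution $u$. This step is modelled on Bakry's self-improvement of the $\Gamma_2$ criterion \cite{Bak}; for earlier uses of $\Gamma_3$, see \cite{Led, LNP}. The second is an explicit barrier, built from $\sqrt{k^2-\abs{\nabla\log u}^2}$, for a Bernstein-type maximum principle in the tradition of \cite{Ham}.

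\subsection{Organization}
Section \ref{sec2} collects the facts we need about $\L$ and its semigroup. Section \ref{sec3} contains the chain rule, the maximum principle and the resulting Hessian estimate. In Section \ref{sec4} we construct the map and prove Theorem \ref{thmmain}. Section \ref{sec5} is devoted to applications and to the two optimality results.

\section{Preliminaries and notations}\label{sec2}

Throughout, $(M,g)$ is a complete and connected Riemannian manifold without boundary, $W$ is smooth, $d\mu=e^{-W}d\mathrm{Vol}$ is a probability measure and $\L=\Delta-\nabla W\cdot\nabla$. We identify symmetric $2$-tensors with endomorphisms, and write $\hs{\cdot}$ and $\op{\cdot}$ for their Hilbert-Schmidt and operator norms.

\subsection{The generator and its semigroup}
The iterated gradients are defined by $\Gamma_0(f,h)=fh$ and
$$\Gamma_{n+1}(f,h)=\tfrac12\big(\L\Gamma_n(f,h)-\Gamma_n(\L f,h)-\Gamma_n(f,\L h)\big),\qquad\Gamma_n(f)=\Gamma_n(f,f).$$
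We write $\Gamma=\Gamma_1$ and $\Ric_W=\Ric+\nabla^2W$. Then $\Gamma(f)=\abs{\nabla f}^2$, and Bochner's formula reads
\begin{equation}\label{eqbochner}
\Gamma_2(f)=\hs{\nabla^2f}^2+\Ric_W(\nabla f,\nabla f).
\end{equation}
Each $\Gamma_n$ is local, so an inequality between iterated gradients that holds on $\C^\infty_{\mathrm c}(M)$ holds for all smooth functions.

From now on we assume $\mathrm{CD}(\rho_1,\infty)$ with $\rho_1>0$, that is, $\Ric_W\succeq\rho_1g$. Let $(\P_t)_{t\geq0}$ be the semigroup generated by $\L$ on $L^2(\mu)$. We use the following standard facts, for which we refer to \cite{BGL} and \cite{Gri}.
\begin{itemize}
\item If $f\in L^2(\mu)$ is positive, then $\P_tf$ is a smooth positive solution of $\partial_tu=\L u$ on $(0,\infty)\times M$. In $L^2(\mu)$, it tends to $f$ as $t\to0$ and to $\int f\,d\mu$ as $t\to\infty$.
\item The measure $\mu$ satisfies $\Ent_\mu(h^2)\leq\frac2{\rho_1}\int\abs{\nabla h}^2d\mu$. Consequently, the exponential of any Lipschitz function is $\mu$-integrable.
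\item For $f\in\C^\infty_{\mathrm c}(M)$ one has $\abs{\nabla\P_tf}\leq e^{-\rho_1t}\P_t\abs{\nabla f}$. By completeness $\C^\infty_{\mathrm c}(M)$ is dense in $W^{1,2}(\mu)$, so this inequality extends to $W^{1,2}(\mu)$.
\end{itemize}
If $V$ is $K$-Lipschitz, then $f=e^{-V}$ belongs to $W^{1,2}(\mu)$ and $\abs{\nabla f}\leq Kf$. Hence
\begin{equation}\label{eqgradient}
\abs{\nabla\log\P_tf}\leq K_t:=Ke^{-\rho_1t},\qquad t>0.
\end{equation}

\subsection{The second order assumptions}
Let $R$ be the Riemann tensor, with the sign for which $R(a,b,a,b)$ is the sectional curvature when $a,b$ are orthonormal. For $e\in T_xM$, define a symmetric tensor $R_e$ and a vector $D_e$ by
$$R_e=R(\cdot,e,\cdot,e),\qquad D_e\cdot\xi=2(\nabla_e\Ric_W)(e,\xi)-(\nabla_\xi\Ric_W)(e,e).$$
Let $\L$ act on tensors as $\operatorname{tr}\nabla^2-\nabla_{\nabla W}$. For each smooth $f$,
\begin{equation}\label{eqcommute}
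(\nabla^2\L f)(e,e)=(\L\nabla^2f)(e,e)+2\langle R_e,\nabla^2f\rangle-2\nabla^2f(\Ric_We,e)-D_e\cdot\nabla f.
\end{equation}
For constant $W$ this is the classical commutation of the Hessian with the Lichnerowicz Laplacian \cite[Chapter 2]{CLN}. The general case (see also \cite[Section 2]{CTW}) follows by subtracting the identity
\begin{align*}
\nabla^2(\nabla W\cdot\nabla f)(e,e)={}&(\nabla_{\nabla W}\nabla^2f)(e,e)+2\nabla^2f(\nabla^2We,e)\\
&+2(\nabla_e\nabla^2W)(e,\nabla f)-(\nabla_{\nabla f}\nabla^2W)(e,e),
\end{align*}
which is a consequence of the Leibniz rule and the Ricci identity.

\begin{definition}\label{defsigma}
We consider two alternative assumptions, each of which defines a number $\sigma\geq0$.
\begin{enumerate}[(A)]
\item There is $\rho_2\in\R$ such that $\Gamma_3(f)\geq\rho_2\Gamma_2(f)$ for every $f\in\C^\infty_{\mathrm c}(M)$. We then set $\sigma=\max(-\rho_2,0)$.
\item There are $\kappa,\beta\geq0$ such that $\hs{R_e}\leq\kappa$ and $\abs{D_e}\leq\beta$ for every unit tangent vector $e$. We then set $\sigma=2(\kappa+\beta^{2/3})$.
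\end{enumerate}
\end{definition}

\begin{remark}
Assumption (B) is implied by the hypotheses of the Hessian estimates in \cite[Section 2]{CTW}, which are the ones used in \cite[Theorem 5]{FMS}. Indeed, the quantity $\|R\|_\infty$ of \cite{CTW} bounds the trace norm of $R_e$, hence also $\hs{R_e}$. The tensor written there as $\nabla\Ric_W^\sharp+d^*R+R(\nabla W)$ is the coefficient of $\nabla f$ in the commutation formula \eqref{eqcommute}, so its value at $(e,e)$ is $D_e$. On $\R^d$ we have $R_e=0$ and $D_e=\nabla^3W(e,e,\cdot)$.
\end{remark}

\subsection{An exhaustion function}
Fix $o\in M$ and set $\psi=\sqrt{1+d(o,\cdot)^2}$. Its sublevel sets are compact. The next lemma is the usual Laplacian comparison, combined with Calabi's treatment of the cut locus \cite{Cal}.

\begin{lem}\label{lemcalabi}
There is $C_0\geq0$ with the following property. For each $x\in M$ there is a smooth function $\tilde\psi\geq\psi$, defined near $x$, such that $\tilde\psi(x)=\psi(x)$, $|\nabla\tilde\psi(x)|\leq1$ and $\L\tilde\psi(x)\leq C_0$.
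\end{lem}

\begin{proof}
Choose $r_0>0$ so small that $d^2$ is smooth on $B(o,3r_0)\times B(o,3r_0)$. If $d(o,x)\leq2r_0$, take $\tilde\psi=\psi$.

Otherwise, let $c$ be a unit speed minimizing geodesic from $o$ to $x$, and put $r=r_0+d(c(r_0),\cdot)$. Then $r\geq d(o,\cdot)$, with equality at $x$, and $r$ is smooth near $c(s)$ for $r_0<s\leq d(o,x)$. Since $\Gamma(r)=1$,
$$\frac d{ds}\L r(c(s))=\Gamma(r,\L r)=-\Gamma_2(r)\leq0.$$
Thus $\L r(x)\leq\L r(c(2r_0))$, which is bounded independently of $x$ by compactness. Take $\tilde\psi=\sqrt{1+r^2}$.
\end{proof}

\section{$\Gamma$-calculus for log-Lipschitz solutions}\label{sec3}

In this section $u$ is a smooth positive solution of $\partial_tu=\L u$ on $[0,\tau]\times M$, and $k>0$ is such that $\abs{\nabla\log u}\leq k$ on this set. No bound on the second derivatives of $u$ is assumed. We set
$$w=\nabla\log u,\qquad y=\abs w^2,\qquad H=\nabla^2\log u,\qquad N=\frac{\nabla^2u}u=H+w\otimes w,$$
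$$Z=\frac{\Gamma_2(u)}{u^2}=\hs N^2+\Ric_W(w,w),\qquad\Box=\L-\partial_t,\qquad\LL=\Box+2w\cdot\nabla.$$
For smooth functions $F,G$ of space and time, the definitions give
\begin{equation}\label{eqbox}
\Box\Gamma_n(F,G)=2\Gamma_{n+1}(F,G)+\Gamma_n(\Box F,G)+\Gamma_n(F,\Box G),\qquad\LL G=\frac{\Box(uG)}u.
\end{equation}
Since $\Box\log u=-y$, the first identity yields
\begin{equation}\label{eqy}
\LL y=2\Gamma_2(\log u)\geq2\hs H^2.
\end{equation}

\subsection{A chain rule for $\Gamma_3$}

\begin{lem}\label{lemchain}
Let $\theta\in\R$, fix a point $(t,x)$, and let $F=u+\frac\theta2(u-u(t,x))^2$. At this point,
$$\Gamma_3(F)=\Gamma_3(u)+3\theta\,\Gamma(u,\Gamma_2(u))+3\theta^2\Big(\Gamma(u)\Gamma_2(u)+\tfrac12\Gamma(\Gamma(u))\Big).$$
\end{lem}

\begin{proof}
Write $a=\Gamma(u)$, $b=\Gamma_2(u)$, $c=\Gamma(u,a)=2\nabla^2u(\nabla u,\nabla u)$ and $m=1+\theta(u-u(t,x))$. Then $\nabla F=m\nabla u$ and $\nabla^2F=m\nabla^2u+\theta\nabla u\otimes\nabla u$. Therefore
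$$\Box F=\theta a,\qquad\Gamma_2(F)=m^2b+\theta mc+\theta^2a^2.$$
We have $\Box m=0$ and, by \eqref{eqbox},
$$\Box a=2b,\qquad\Box b=2\Gamma_3(u),\qquad\Box c=2\Gamma_2(u,a)+2\Gamma(u,b).$$
At $(t,x)$, where $m=1$, it follows that
\begin{align*}
\tfrac12\Box(m^2b)&=\Gamma_3(u)+2\theta\Gamma(u,b)+\theta^2ab,\\
\tfrac12\Box(mc)&=\Gamma_2(u,a)+\Gamma(u,b)+\theta\Gamma(u,c),\\
\tfrac12\Box(a^2)&=2ab+\Gamma(a).
\end{align*}
At the same point, the polarized form of \eqref{eqbochner} gives
$$\Gamma_2(F,a)=\Gamma_2(u,a)+\theta\nabla^2a(\nabla u,\nabla u).$$
By \eqref{eqbox}, $\Gamma_3(F)=\frac12\Box\Gamma_2(F)-\theta\Gamma_2(F,a)$. The terms $\Gamma_2(u,a)$ cancel, and we are left with
$$\Gamma_3(F)=\Gamma_3(u)+3\theta\Gamma(u,b)+\theta^2\big(3ab+\Gamma(a)+\Gamma(u,c)-\nabla^2a(\nabla u,\nabla u)\big).$$
Finally, $\Gamma(u,c)-\nabla^2a(\nabla u,\nabla u)=\nabla^2u(\nabla u,\nabla a)=\frac12\Gamma(a)$.
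\end{proof}

\begin{proposition}\label{propZ}
Under \textup{(A)}, $\LL Z\geq-2\sigma\big(\sqrt Z+y/3\big)^2$. In particular, $\LL Z\geq-4\sigma Z$ wherever $Z\geq k^4$.
\end{proposition}

\begin{proof}
Multiplying $u$ by a constant, we may assume that $u=1$ at the point under consideration. There, by \eqref{eqbox},
$$\tfrac12\LL Z=\tfrac12\Box\Big(\frac{\Gamma_2(u)}u\Big)=\Gamma_3(u)-\Gamma(u,\Gamma_2(u))+\Gamma(u)\Gamma_2(u).$$
Since $\Ric_W\succeq0$, we have $\frac12\Gamma(\Gamma(u))=2\abs{\nabla^2u\,\nabla u}^2\leq2\Gamma(u)\Gamma_2(u)$. Lemma \ref{lemchain} with $\theta=-\frac13$ therefore gives
$$\tfrac12\LL Z\geq\Gamma_3(F)\geq-\sigma\Gamma_2(F).$$
Moreover,
$$\Gamma_2(F)=\hs{N-\tfrac13w\otimes w}^2+\Ric_W(w,w)\leq\big(\sqrt Z+y/3\big)^2.$$
If $Z\geq k^4$, then $y\leq\sqrt Z$ and the last expression is at most $\frac{16}9Z$.
\end{proof}

\subsection{A maximum principle}
We say that a continuous function $z$ satisfies $\LL z\geq A$ at a point \emph{in the barrier sense} if there is a smooth function $\tilde z\leq z$, defined near that point, with $\tilde z=z$ and $\LL\tilde z\geq A$ at the point.

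\begin{proposition}\label{propmax}
Let $\alpha,\lambda\geq0$ and let $z\geq0$ be continuous on $[0,\tau]\times M$. Suppose that $z\leq Z+\alpha y$ everywhere, and that $\LL z\geq-\lambda z$ in the barrier sense wherever $t>0$ and $z\geq k^4$. Then
$$z(\tau,\cdot)\leq e^{(\lambda+\alpha)\tau}\frac{k^4}{1-e^{-k^2\tau}}.$$
\end{proposition}

\begin{proof}
The hypotheses persist when $k$ is increased, and the conclusion is continuous in $k$. We may thus assume that $\sup y<k^2$.

\emph{Step 1: the barrier.} The function $q=\sqrt{k^2-y}$ is smooth, bounded away from $0$, and at most $k$. Put $J=-\LL q$. From \eqref{eqy} and $\nabla y=2Hw$ we get
\begin{equation}\label{eqJ}
qJ=\Gamma_2(\log u)+\frac{\abs{Hw}^2}{q^2}\geq\frac{\abs{Hw}^2}{q^2}=\abs{\nabla q}^2.
\end{equation}
Since $2H(w,w)\leq\abs{Hw}^2/q^2+q^2y$, we also have
\begin{equation}\label{eqZJ}
Z=\Gamma_2(\log u)+2H(w,w)+y^2\leq qJ+k^2y=qJ+k^4-k^2q^2.
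\end{equation}
For $0<t\leq\tau$, define
$$b(t)=\frac{k^3}{e^{k^2t}-1},\qquad\Psi=k^4+\alpha k^2+bq,\qquad J_0=J-b-k^2q.$$
As $b'=-k^2b-b^2/k$ and $q\leq k$,
\begin{equation}\label{eqPsi}
\LL\Psi=-bJ+(k^2b+b^2/k)q\leq-bJ_0.
\end{equation}
We claim that $z\leq e^{\lambda t}\Psi$. This proves the proposition, because $1-e^{-k^2\tau}\leq k^2\tau$ and so
$$\Psi(\tau,\cdot)\leq\alpha k^2+\frac{k^4}{1-e^{-k^2\tau}}\leq(1+\alpha\tau)\frac{k^4}{1-e^{-k^2\tau}}.$$

\emph{Step 2: localization.} Fix $\delta\in(0,1)$. For an integer $n\geq2$, let $m$ be the supremum of
$$e^{-\lambda t}\,(1-\psi/n)^2\,\frac z\Psi\qquad\text{on }(0,\tau]\times\{\psi<n\}.$$
It suffices to show that $m<(1-\delta)^{-1}$ for all large $n$, since we may then let $n\to\infty$ and $\delta\to0$.

Suppose that $m\geq(1-\delta)^{-1}$. The function above tends uniformly to $0$ as $t\to0$ or $\psi\to n$, so it attains its supremum at some point $(t_0,x_0)$. With $\eta=m(1-\psi/n)^{-2}$, we have $z\leq e^{\lambda t}\eta\Psi$, with equality at $(t_0,x_0)$. Take $\tilde\psi$ from Lemma \ref{lemcalabi} at $x_0$ and put $\tilde\eta=m(1-\tilde\psi/n)^{-2}\geq\eta$. From here on, all quantities are evaluated at $(t_0,x_0)$. Using $m\geq1$ and $\abs w\leq k$, differentiation gives
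\begin{equation}\label{eqeta}
\abs{\nabla\tilde\eta}\leq\epsilon\eta^{3/2},\qquad\LL\tilde\eta\leq\epsilon\eta^2,\qquad\text{where }\epsilon=\frac{2C_0+4k+6}n.
\end{equation}

\emph{Step 3: the contradiction.} We have $Z\geq z-\alpha k^2\geq\eta\Psi-\alpha k^2$ and $\eta-1\geq\delta\eta$. Hence \eqref{eqZJ} yields
$$qJ_0\geq Z-k^4-bq\geq(\eta-1)\Psi\geq\delta\eta\Psi.$$
In particular $J_0>0$. Since $q\leq k$ and $\Psi\geq k^4$, we obtain
$$\eta\Psi\leq\frac{kJ_0}\delta,\qquad\eta\leq\frac{J_0}{\delta k^3}.$$
Together with \eqref{eqJ}, the first of these bounds gives
$$\abs{\nabla q}^2\leq qJ_0+bq+k^2q^2\leq kJ_0+\Psi\leq\frac{2kJ_0}\delta,$$
so that $\sqrt\eta\abs{\nabla q}\leq\sqrt2J_0/(\delta k)$. By \eqref{eqPsi} and \eqref{eqeta},
$$\LL(\tilde\eta\Psi)=\eta\LL\Psi+\Psi\LL\tilde\eta+2b\nabla\tilde\eta\cdot\nabla q\leq-\eta J_0\Big(b-\frac{\epsilon k}\delta-\frac{3\epsilon b}{\delta k}\Big).$$
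As $b\geq b(\tau)>0$, the right-hand side is negative once $n$ exceeds a threshold depending only on $\delta$, $k$, $\tau$ and $C_0$.

On the other hand, $z\geq k^4$ at $(t_0,x_0)$, so there is a barrier $\tilde z$ at this point. The smooth function $\tilde z-e^{\lambda t}\tilde\eta\Psi$ is non-positive nearby and vanishes at $(t_0,x_0)$. There its gradient is zero, its Hessian is non-positive and its time derivative is non-negative. Therefore
$$-\lambda z\leq\LL\tilde z\leq\LL(e^{\lambda t}\tilde\eta\Psi)=e^{\lambda t_0}\LL(\tilde\eta\Psi)-\lambda z<-\lambda z,$$
which is absurd.
\end{proof}

\subsection{The Hessian estimate}

\begin{theorem}\label{thmhessian}
Under \textup{(A)} or \textup{(B)}, at time $\tau$ we have
$$\frac{\op{\nabla^2u}}u\leq\frac{e^{2\sigma\tau}\,k^2}{\sqrt{1-e^{-k^2\tau}}}.$$
\end{theorem}

\begin{proof}
Under (A), Proposition \ref{propZ} allows us to apply Proposition \ref{propmax} with $z=Z$, $\alpha=0$ and $\lambda=4\sigma$. The result follows since $\op N^2\leq Z$.

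Under (B), set $\zeta=\op N$, $\alpha=\kappa+\beta^{2/3}$ and $z=\zeta^2+\alpha y$, so that $z\leq Z+\alpha y$. Fix a point $(t,x)$ where $z\geq k^4$, and let $e$ be a unit eigenvector of $N(t,x)$ with eigenvalue $\pm\zeta$. Extend $e$ by parallel transport along the geodesics issued from $x$, independently of time. Then $\nabla e=0$ and $\operatorname{tr}\nabla^2e=0$ at $x$. With $h=N(e,e)$, the smooth function $\tilde z=h^2+\alpha y$ is at most $z$ and agrees with it at $(t,x)$. At this point, \eqref{eqcommute} and \eqref{eqbox} give
$$\LL h=2\Ric_W(e,e)\,h-2\langle R_e,N\rangle+D_e\cdot w.$$
We now use $\LL(h^2)\geq2h\LL h$, $\Ric_W\succeq0$, $\hs N\leq\hs H+y$ and \eqref{eqy} to get
$$\LL\tilde z\geq2\alpha\hs H^2-4\kappa\zeta\hs H-4\kappa\zeta y-2\beta\zeta\sqrt y.$$
Since $\alpha\geq\kappa$, the sum of the first two terms is at least $-2\kappa\zeta^2\geq-2\kappa z$. Since $y\leq k^2\leq\sqrt z$, the third is at least $-4\kappa z$. Finally,
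$$2\beta\zeta\sqrt y\leq\beta^{2/3}(\zeta^2+\beta^{2/3}y)\leq\beta^{2/3}z.$$
Thus $\LL\tilde z\geq-6\alpha z$. Proposition \ref{propmax} applies with $\lambda=6\alpha$, and $\lambda+\alpha=7\alpha\leq4\sigma$.
\end{proof}

The factor $k^2$ has the best possible coefficient, as the solution $u=e^{kx+k^2t}$ of the heat equation on the line suggests. It is this coefficient that produces the leading term in Theorem \ref{thmmain}.

\section{The diffusion transport map}\label{sec4}

Let $K>0$ and let $V\colon M\to\R$ be $K$-Lipschitz, not necessarily smooth, with $\int e^{-V}d\mu=1$. We write $d\nu=e^{-V}d\mu$ and $u_t=\P_te^{-V}$.

\subsection{Construction of the map}
We follow \cite{KM}; variants of the next lemma appear in \cite{MS, Nee, FMS, LR}. The vector field $-\nabla\log u_t$ is smooth for $t>0$, and bounded by \eqref{eqgradient}. As $M$ is complete, its flow $S_{s,t}$ from time $s$ to time $t$ is a diffeomorphism of $M$ whenever $0<s\leq t$.

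\begin{lem}\label{lemflow}
Suppose that $-\lambda_-(t)g\preceq\nabla^2\log u_t\preceq\lambda_+(t)g$ for all $t>0$, where $\lambda_\pm\geq0$ are integrable on $(0,\infty)$. As $s\to0$ and $t\to\infty$, the maps $S_{s,t}^{-1}$ converge uniformly to a homeomorphism $T$ such that $T_\#\mu=\nu$ and
$$\Lip(T)\leq\exp\Big(\int_0^\infty\lambda_+\,dt\Big),\qquad\Lip(T^{-1})\leq\exp\Big(\int_0^\infty\lambda_-\,dt\Big).$$
\end{lem}

\begin{proof}
For a non-zero tangent vector $\xi$, the covariant derivative of $\xi_t=dS_{s,t}(\xi)$ along the flow is $-(\nabla^2\log u_t)\,\xi_t$. Hence $-\lambda_+\leq\frac d{dt}\log\abs{\xi_t}\leq\lambda_-$. The stated Lipschitz bounds therefore hold for $S_{s,t}^{-1}$ and $S_{s,t}$ respectively.

For $s'\leq s\leq t\leq t'$ we have $S_{s',t'}=S_{t,t'}\circ S_{s,t}\circ S_{s',s}$. By \eqref{eqgradient}, the two outer maps move points by at most $K_t/\rho_1$ and $Ks$. So both $S_{s,t}$ and $S_{s,t}^{-1}$ are uniformly Cauchy. Their limits satisfy the same Lipschitz bounds and are inverse to each other.

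The heat equation can be written as $\partial_t(u_te^{-W})=\operatorname{div}(u_te^{-W}\nabla\log u_t)$. By Liouville's formula, $S_{s,t}$ pushes $u_s\mu$ forward to $u_t\mu$. Thus, for any bounded Lipschitz function $\phi$,
$$\int\phi\circ S_{s,t}^{-1}\;u_t\,d\mu=\int\phi\,u_s\,d\mu.$$
Since $u_t\to1$ and $u_s\to e^{-V}$ in $L^2(\mu)$, passing to the limit gives $T_\#\mu=\nu$.
\end{proof}

The map $T$ is the diffusion transport map from $\mu$ to $\nu$.

\subsection{The Lipschitz estimate}

\begin{theorem}\label{thmmain}
Let $(M,g,\mu)$ be a complete and connected weighted manifold with $\mu(M)=1$, satisfying $\mathrm{CD}(\rho_1,\infty)$ with $\rho_1>0$. Assume \textup{(A)} or \textup{(B)}, and let $\sigma$ be as in Definition \ref{defsigma}. Let $d\nu=e^{-V}d\mu$ be a probability measure, where $V$ is $K$-Lipschitz, and set
$$\Omega=\rho_1+\sigma,\qquad\ell=\arsinh\frac K{2\sqrt\Omega},\qquad E=\frac\Omega{\rho_1}\big(10\ell+3\ell^2\big).$$
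Then the diffusion transport map $T$ is a homeomorphism of $M$ with $T_\#\mu=\nu$ and
$$\Lip(T)\leq\exp\Big(\frac{K^2}{2\rho_1}+E\Big),\qquad\Lip(T^{-1})\leq\exp\Big(\frac{K^2}{\rho_1}+E\Big).$$
Moreover, $E\leq7K\sqrt\Omega/\rho_1$.
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item Under the assumptions of \cite{LR} we have $\sigma=0$, so the bounds depend only on $K/\sqrt{\rho_1}$. Unlike \eqref{eqold}, they do not deteriorate as $\rho_2\to0$.
\item For small $K$, our exponent and the one in \eqref{eqold} are both linear in $K$. We have not optimized the numerical constants, and in this range \eqref{eqold} can be the smaller bound.
\item For large $K$ we have $E=O(\log^2K)$. We do not know whether this term can be replaced by a constant, as it can in Gaussian space. We make no claim of optimality for the bound on $T^{-1}$.
\end{itemize}
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmmain}]
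Let $\Lambda(t)=\sup_M\op{\nabla^2u_t}/u_t$. By \eqref{eqgradient},
$$-(\Lambda(t)+K_t^2)\,g\preceq\nabla^2\log u_t\preceq\Lambda(t)\,g.$$
We have $\int_0^\infty K_t^2\,dt=K^2/(2\rho_1)$. By Lemma \ref{lemflow}, it is therefore enough to prove that
\begin{equation}\label{eqgoal}
\int_0^\infty\Lambda(t)\,dt\leq\int_0^\infty K_t^2\,dt+E.
\end{equation}

For $0<\tau<t$, apply Theorem \ref{thmhessian} on the time interval $[t-\tau,t]$. By \eqref{eqgradient} we may take $k=K_te^{\rho_1\tau}$. Since $k\geq K_t$, this gives
\begin{equation}\label{eqwindow}
\Lambda(t)\leq\frac{e^{2\Omega\tau}K_t^2}{\sqrt{1-e^{-K_t^2\tau}}}.
\end{equation}
Taking instead $k=K$ and letting $\tau\uparrow t$, we get
\begin{equation}\label{eqinitial}
\Lambda(t)\leq\frac{e^{2\sigma t}K^2}{\sqrt{1-e^{-K^2t}}}.
\end{equation}

Define $\vartheta=\vartheta(t)\in(0,\ell)$ by $K_t=2\sqrt\Omega\sinh\vartheta$, and put
$$\xi=\frac{\log\cosh\vartheta}{\sinh^2\vartheta}\leq\frac12,\qquad\tau_*=\frac\xi{2\Omega},\qquad h(t)=e^\xi K_t^2\coth\vartheta.$$
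Then $1-e^{-K_t^2\tau_*}=\tanh^2\vartheta$. If $t>\tau_*$, then \eqref{eqwindow} with $\tau=\tau_*$ gives $\Lambda(t)\leq h(t)$. If $t\leq\tau_*$, then
$$t\leq\frac1{4\Omega},\qquad e^{2\sigma t}\leq\sqrt e\leq\frac53,\qquad e^{2\sigma t}K^2=e^{2\Omega t}K_t^2\leq h(t),$$
and we use \eqref{eqinitial}. In both cases,
\begin{equation}\label{eqsplit}
\Lambda(t)\leq h(t)+\frac53K^2\bigg(\frac1{\sqrt{1-e^{-K^2t}}}-1\bigg)\mathbf 1_{\{t\leq1/(4\Omega)\}}.
\end{equation}

A primitive of $(1-e^{-r})^{-1/2}-1$ is $2\log(1+\sqrt{1-e^{-r}})$, and $K^2/(4\Omega)=\sinh^2\ell$. Hence the integral of the last term of \eqref{eqsplit} is at most
$$\tfrac{10}3\log(1+\sinh\ell)\leq\tfrac{10}3\ell.$$

To integrate $h$, note that $e^\xi\leq1+\frac43\xi$ on $[0,\frac12]$, by convexity, and that $\xi\cosh^2\vartheta=\xi+\log\cosh\vartheta\leq\frac12+\vartheta$. Therefore
$$(h(t)-K_t^2)\coth\vartheta\leq4\Omega\Big(e^{-\vartheta}\cosh\vartheta+\frac43\xi\cosh^2\vartheta\Big)\leq4\Omega\Big(\frac53+\frac43\vartheta\Big).$$
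Since $-\rho_1\,dt=\coth\vartheta\,d\vartheta$, we conclude that
$$\int_0^\infty(h(t)-K_t^2)\,dt\leq\frac\Omega{\rho_1}\Big(\frac{20}3\ell+\frac83\ell^2\Big).$$
Adding the two contributions and using $\Omega\geq\rho_1$ proves \eqref{eqgoal}.

Finally, $\sinh\ell\geq\ell+\ell^3/6\geq\max(\ell,2\ell^2/\sqrt6)$. Hence $10\ell+3\ell^2\leq14\sinh\ell=7K/\sqrt\Omega$.
\end{proof}

\section{Applications}\label{sec5}

\subsection{Transfer of functional inequalities}
For a probability measure $m$, let $m^+(A)=\liminf_{\epsilon\to0}(m(A_\epsilon)-m(A))/\epsilon$, where $A_\epsilon$ is the $\epsilon$-neighbourhood of $A$. Let $I_m(p)=\inf\{m^+(A):m(A)=p\}$ be the isoperimetric profile. If $T$ is any $C$-Lipschitz map with $T_\#\mu=\nu$, then $(T^{-1}A)_\epsilon\subseteq T^{-1}(A_{C\epsilon})$, and so
\begin{equation}\label{eqiso}
I_\mu\leq C\,I_\nu.
\end{equation}
We also write $\lambda_j(m)$ for the min-max values of $\int\abs{\nabla h}^2dm$ on $L^2(m)$.

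\begin{cor}
In the setting of Theorem \ref{thmmain}, let $C$ and $C'$ be the bounds for $\Lip(T)$ and $\Lip(T^{-1})$. Then, for all $h\in\C^\infty_{\mathrm c}(M)$ and all $j$,
$$\Ent_\nu(h^2)\leq\frac{2C^2}{\rho_1}\int\abs{\nabla h}^2d\nu,\qquad I_\nu\geq\frac{\sqrt{\rho_1}}CI_{\gamma_1},\qquad\frac{\lambda_j(\mu)}{C^2}\leq\lambda_j(\nu)\leq C'^2\lambda_j(\mu).$$
\end{cor}

\begin{proof}
The first inequality follows as in \eqref{eqtransfer}. The second follows from \eqref{eqiso} and the Bakry-Ledoux inequality $I_\mu\geq\sqrt{\rho_1}I_{\gamma_1}$ \cite{BL}. For the third we argue as in \cite{Mil}: composition with $T$ is an isometry of $L^2(\nu)$ onto $L^2(\mu)$ which multiplies energies by a factor between $C'^{-2}$ and $C^2$.
\end{proof}

\subsection{Gaussian space}
For $\mu=\gamma_d$ we have $\rho_1=1$ and $\Gamma_3(f)=\hs{\nabla^3f}^2+3\hs{\nabla^2f}^2+\abs{\nabla f}^2$. So (A) holds with $\rho_2=1$, and (B) holds with $\kappa=\beta=0$. Here the best constant can be computed, which sharpens the Gaussian case of \cite{BP}. The example in the lower bound is Neeman's, from \cite{FMS}.

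\begin{proposition}\label{propgauss}
Let $\mu=\gamma_d$. For each $K$-Lipschitz potential $V$, the diffusion transport map satisfies
$$\Lip(T)\leq\int_\R e^{K\abs s}\,d\gamma_1(s)=2\Phi(K)e^{K^2/2}.$$
If $V=-K\abs{x_1}+\mathrm{const}$, then no map pushing $\mu$ forward to $\nu$ has a smaller Lipschitz constant.
\end{proposition}

\begin{proof}
Put $a=a(t)=\sqrt{1-e^{-2t}}$ and $m(a)=\int e^{aK\abs s}d\gamma_1(s)$. A change of variables shows that $am'(a)=\int(s^2-1)e^{aK\abs s}d\gamma_1(s)$. Fix $x\in\R^d$, $t>0$ and a unit vector $e$, and let
$$\phi(s)=\sum_\pm\int_{e^\perp}\exp\big(-V(e^{-t}x\pm ase+aY)\big)\,d\gamma_{d-1}(Y).$$
Differentiating the kernel in Mehler's formula gives
$$\frac{\nabla^2u_t(x)(e,e)}{u_t(x)}=\frac{e^{-2t}}{a^2}\,\frac{\int_0^\infty(s^2-1)\phi\,d\gamma_1}{\int_0^\infty\phi\,d\gamma_1}.$$
The function $\log\phi$ is $aK$-Lipschitz, so $\phi(s)e^{-aKs}$ is non-increasing, whereas $s^2-1$ is increasing on $\R_+$. Apply Chebyshev's association inequality to these two functions, for the measure $e^{aKs}d\gamma_1$ on $\R_+$. It shows that the last quotient is at most $am'(a)/m(a)$. Since $a'(t)=e^{-2t}/a$,
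$$\nabla^2\log u_t\preceq\frac{\nabla^2u_t}{u_t}\preceq\Big(\frac d{dt}\log m(a(t))\Big)\mathrm{Id}.$$
Lemma \ref{lemflow}, with $\lambda_-$ as in the proof of Theorem \ref{thmmain}, gives $\Lip(T)\leq m(1)/m(0)=m(1)$.

For $V=-K\abs{x_1}+\log m(1)$, the half-space $\{x_1\geq0\}$ shows that $I_\nu(\frac12)\leq1/(\sqrt{2\pi}\,m(1))$. The Gaussian isoperimetric inequality gives $I_\mu(\frac12)=1/\sqrt{2\pi}$, and we conclude by \eqref{eqiso}.
\end{proof}

By scaling, the term $K^2/(2\rho_1)$ in Theorem \ref{thmmain} is optimal for every $\rho_1>0$, under either assumption.

\subsection{The sphere and other examples}

\begin{example}[Einstein manifolds]
Suppose that $W$ is constant, that $\Ric=\rho g$ with $\rho>0$, and that the sectional curvature is non-negative. This covers spheres and all irreducible symmetric spaces of compact type. Let $(e_i)$ be an orthonormal basis diagonalizing $\nabla^2f$, with eigenvalues $h_i$, and put $K_{ij}=R(e_i,e_j,e_i,e_j)\geq0$. Since $D_e=0$ and $\sum_jK_{ij}=\rho$, formulas \eqref{eqbochner} and \eqref{eqcommute} give
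$$\Gamma_3(f)=\hs{\nabla^3f}^2+\sum_{i,j}K_{ij}(h_i-h_j)^2+\rho\,\Gamma_2(f)\geq\rho\,\Gamma_2(f).$$
So Theorem \ref{thmmain} applies with $\sigma=0$. When $\rho=1$ it gives $\Lip(T)\leq\exp(K^2/2+7K)$ in every dimension, whereas \cite[Theorem 2]{FMS} gives $\exp(35(K+K^2))$ for the sphere.

On the sphere $\mathbb S^d(\sqrt{d-1})$, take $V=-K\abs{x_1}+\mathrm{const}$. By L\'evy's isoperimetric inequality and \eqref{eqiso}, any transport map has Lipschitz constant at least $\int e^{K\abs{x_1}}d\mu$. The law of $x_1$ tends to $\gamma_1$ as $d\to\infty$, so the lower limit of these integrals is at least $e^{K^2/2}$. The coefficient $\frac12$ is therefore optimal among dimension-free bounds for spheres.
\end{example}

\begin{example}[Euclidean space]
Suppose that $\nabla^2W\succeq\mathrm{Id}$ on $\R^d$ and that $\abs{\nabla^3W(e,e,\cdot)}\leq\beta$ for all unit vectors $e$. Then (B) holds with $\kappa=0$, and
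$$\Lip(T)\leq\exp\Big(\frac{K^2}2+7K\sqrt{1+2\beta^{2/3}}\Big).$$
The corresponding bound in \cite[Theorem 1]{FMS} is $\exp(10(K^2+K+K\beta))$.
\end{example}

\subsection{A measure with no Lipschitz transport}
We end by showing that the second order assumption cannot be omitted from Theorem \ref{thmmain}, whichever map is used. Obstructions to transport between two different curved spaces are studied in \cite{Ary, DM}. In our example the target is a small perturbation of the source, on the same space.

\begin{proposition}\label{propcounter}
There is a probability measure $d\mu=e^{-W}dx$ on $\R$, with $W$ smooth and $W''\geq1$, such that for every $K>0$ no Lipschitz map pushes $\mu$ forward to the probability measure $d\nu=c\,e^{-K\abs x}d\mu$.
\end{proposition}

\begin{proof}
Let $\chi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $W$ be the even function with $\int e^{-W}dx=1$ and
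$$W'(x)=x+\sum_{j\geq2}j!\,\chi\big(j!\,(x-j)\big),\qquad x\geq0.$$
It is smooth and $W''\geq1$. For $n\geq4$ we have $W'\leq3(n-1)!$ on $[0,n]$, and for $n\geq2$ we have $W'\geq n!$ on $[n+1/n!,\infty)$. Write $\phi=e^{-W}$. By convexity, $\mu([x,\infty))\leq\phi(x)/W'(x)$ for $x>0$.

Let $n\geq4$, and put $a=n-1/(n-1)!$, $b=n+1/n!$ and $p=\nu([a,\infty))$. The bounds on $W'$ give
$$\phi(a)\leq e^3\phi(n),\qquad W'(a)\geq(n-1)!,\qquad\phi(b+1/n!)\geq e^{-6}\phi(n).$$
Since $\phi$ decreases on $\R_+$, it follows that
$$\frac{c\,e^{-Kn}\phi(n)}{(n-1)!}\leq p\leq e^{K+3}\,\frac{c\,e^{-Kn}\phi(n)}{(n-1)!},\qquad\mu([b,\infty))\geq\frac{e^{-6}\phi(n)}{n!}.$$
Using the half-line $[a,\infty)$ as a competitor, we get
$$I_\nu(p)\leq c\,e^{-Ka}\phi(a)\leq e^{K+3}(n-1)!\,p.$$

As $ne^{-Kn}\to0$, for large $n$ we have $p\leq\mu([b,\infty))$. The point $x$ such that $\mu([x,\infty))=p$ then satisfies $x\geq b$. For a log-concave measure on $\R$, the infimum defining the isoperimetric profile is attained by a half-line \cite{Bob}. Since $\mu$ is even,
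$$I_\mu(p)=\phi(x)\geq W'(x)\,p\geq n!\,p.$$
By \eqref{eqiso}, a $C$-Lipschitz transport map would satisfy $C\geq ne^{-K-3}$ for all large $n$, which is impossible.
\end{proof}

\end{document}
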